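\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\bF}{\mathbb F}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Kl}{Kl}

\title{Short sums of wildly ramified trace functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

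\begin{document}
\maketitle

\section{Introduction}
The P\'olya--Vinogradov method gives cancellation in a sum of a trace function over an
interval once the interval is longer than the square root of the modulus
(cf.~\cite{FKMRRS}). Much more is known over $\bF_q[u]$. For a trace function $t$ to a
squarefree modulus $g$, with no Artin--Schreier factors, Sawin and Shusterman
\cite{SS26} bound the sum over an interval of size $X$ by $X^{1/2}|g|^\eps$ when $q$ is
large and fixed. They require all slopes at infinity to be at most $1$. They single this
out as their most restrictive hypothesis, and note that quadratic phases prevent its
complete removal. This leaves open what the right bound is for larger slopes, even for
the cubic Birch sums, whose slope is $3/2$.

We give a bound for arbitrary slopes in large fixed characteristic. It is governed by
the \emph{denominators} of the slopes rather than by their size. If every slope greater
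than $1$ has denominator at least $b$, then
\[ \sum_{|f|<X} t(f) \ll X^{\frac12+\frac1{2b}}\,|g|^\eps \qquad (X\le |g|), \]
and this exponent is optimal for every $b$. In particular, square-root cancellation is
false for Birch sums, and the best exponent for them is $3/4$. We prove a similar bound
for sums over primes. For example, hyper-Kloosterman sums of rank $b$ have exponent
$\frac12+\frac1{2b}$ over the primes of norm $X$, so there is a power saving when $X$ is
any fixed power of $|g|$. For comparison, the general bound over the integers in
\cite{FKM} needs $X$ to exceed the $3/4$ power of the modulus.

Sums over intervals are treated in \S\ref{sect:int}, and the optimality of the exponent
in \S\ref{sect:opt}. As in \cite{SS26}, we move the interval in a family and study the
vanishing cycles. For slopes greater than $1$ these can live on the critical loci of
sums of fractional powers of linear forms, and the main point is to bound the dimension
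of such loci (Lemma~\ref{lem:key}). Logarithmic differentiation, with a dichotomy modulo
$p$ for root multiplicities, was used for the singular loci of monomial Weyl sums by
Sawin \cite{SaW}; see also Hase-Liu \cite{HL}. In \S\ref{sect:primes} we treat sums over
primes by a multiplicative deformation on the space of roots, which is modelled on
Sawin's work on arithmetic progressions \cite{Sa24}. Appendix~\ref{app} bounds the Betti
numbers.

\subsection{Notation and terminology}
Let $\bF_q$ have characteristic $p$ and algebraic closure $k$. Sheaves are constructible
$\Ql$-sheaves with $\ell\ne p$, and we fix an embedding of $\Ql$ in $\mathbb C$. Let
$\psi$ be a nontrivial additive character of $\bF_q$ and $\cL_\psi$ its Artin--Schreier
sheaf. For $x\in\bF_q(u)$, let $\ee(x)$ be $\psi$ of the coefficient of $u^{-1}$ in the
expansion of $x$ at infinity. Put $|f|=q^{\deg f}$.

Fix a monic squarefree $g\in\bF_q[u]$ of degree $m$. For each prime $\pi\mid g$, let
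$\cF_\pi$ be a sheaf on the affine line over $\bF_q[u]/(\pi)$ that is mixed of weights
$\le0$ and has no finitely supported sections. Let $t(f)$ be the product of the trace
functions of the $\cF_\pi$ at $f\bmod\pi$. Let $c\ge2$ bound the rank, the number of
geometric singular points, and all the Swan conductors of each $\cF_\pi$. Throughout, we
assume
\[ p>c,\qquad 1\le n\le m,\qquad X=q^n. \]
A \emph{constituent} is an irreducible subquotient of the geometric generic monodromy
representation of some $\cF_\pi$. A \emph{slope} is a slope at $\infty$ of some
$\cF_\pi$. We write positive slopes as $a/b$ in lowest terms; then $a,b\le c$.
The notation $A\ll B|g|^\eps$ means that for every $\eps>0$ we have
$|A|\le q^{1/2}B|g|^\eps$ as soon as $p$ is large in terms of $c$ and $\eps$.

Let $z_1,\dots,z_m\in k$ be the roots of $g$. Each $z_j$ embeds one of the fields
$\bF_q[u]/(\pi)$ in $k$, and we write $\cF_j$ for the resulting sheaf on $\bA^1_k$. By
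tensor induction, $\cF_1\boxtimes\dots\boxtimes\cF_m$ descends to the affine space over
$\bF_q$ whose points are the residues modulo $g$. The descended sheaf is mixed of
weights $\le0$ and has trace function $t$ (cf.~\cite{SS22,SS26}). All cohomology is
taken over $k$. By the trace formula and \cite[Th\'eor\`eme 3.3.1]{WeilII}, if a sheaf
of weights $\le 0$ has $H^i_c=0$ for $i>d$, then the sum of its trace function has
absolute value at most
\begin{equation}\label{eq:RH} q^{d/2}\sum_i\dim H^i_c. \end{equation}

\section{Sums over intervals}\label{sect:int}

This section is devoted to the following estimate.

\begin{thm}\label{thm:int}
Suppose that no constituent has the form $\cL_\psi(\alpha x)$ with $\alpha\in k$. Put
\[ \delta=\max_{a/b>1}\ \min\Bigl(\frac nb,\ \frac{m-n}{a-b}\Bigr), \]
where $a/b$ runs over the slopes greater than $1$, and $\delta=0$ if there are none.
Then
\[ \Bigl|\sum_{\deg f<n}t(f)\Bigr|\le C^m\,q^{\frac{n+\delta+1}2+\frac{cm}{2p}}, \]
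where $C$ depends only on $c$. In particular, if all slopes greater than $1$ have
denominator at least $b$, then the sum is $\ll X^{1/2+1/(2b)}|g|^\eps$.
\end{thm}

The proof rests on three lemmas, which will be used again in \S\ref{sect:primes}.

Let $G$ be $\bG_a$ or $\bG_m$. Its \emph{character sheaves} are the sheaves
$\cL_\psi(\alpha x)$ and the Kummer sheaves, respectively; both classes include the
constant sheaf. Let $Y$ be a dense open subset of a proper $k$-variety $\bar Y$ of
dimension $n$, and let $(x_1,\dots,x_m):Y\to G^m$ be quasi-finite. For $w\in k^m$ and
$\tau$ in a neighborhood $T$ of $0\in\bA^1$, put
\[ \cK=\bigotimes_j\cF_j(x_j+\tau w_j)\ \text{ if }G=\bG_a,\qquad
   \cK=\bigotimes_j\cF_j\bigl((1+\tau w_j)x_j\bigr)\ \text{ if }G=\bG_m. \]
We extend $\cK$ by zero from $Y\times T$ to $\bar Y\times T$.

\begin{lem}\label{lem:deform}
Suppose that no constituent is a character sheaf on $G$. Let $d\ge0$. Suppose that for
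every $w$, the sheaf $\cK$ is locally acyclic over $T$ at all closed points of
$\bar Y\times\{0\}$ outside a closed set of dimension $\le d$. Then
\[ H^i_c\Bigl(Y,\bigotimes_j\cF_j(x_j)\Bigr)=0\qquad\text{for } i>n+d+1. \]
\end{lem}

\begin{proof}
We first treat a generic translate. Write the group law multiplicatively. Let
${}^pD^{\le e}$ consist of the complexes whose $i$-th cohomology sheaf has support of
dimension $\le e-i$ for all $i$. Write $G^m=G\times S$ by singling out the $j$-th
coordinate, and let $\mathsf T_j$ be the integral transform with stalks
\[ (\mathsf T_j\cH)_{(\alpha,s)}=R\Gamma_c\bigl(G,\ \cH(x,s)\otimes\cF_j(\alpha x)\bigr). \]
We claim that $\mathsf T_j$ sends ${}^pD^{\le e}$ to ${}^pD^{\le e+1}$. By d\'evissage
we may assume that $\cH$ is a sheaf with support of dimension $\le e$. Let $S_0$ be the
image of this support in $S$, and $S_1$ the locus over which its fibers are infinite.
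Then $\dim S_0\le e$ and $\dim S_1\le e-1$. The cohomology of $\mathsf T_j\cH$ is
supported on $G\times S_0$ in degree $0$, and on $G\times S_1$ in degrees $1$ and $2$.
So it is enough to see that the support in degree $2$ has finite fibers over $S_1$.
Otherwise, some constituent $\cF'$ would be isomorphic to infinitely many of its
translates. The stabilizer of $\cF'$ is constructible, being the locus where $H^2_c$ of
$\cF'^\vee(x)\otimes\cF'(\alpha x)$ is nonzero, so it would be all of $G$. Then $\cF'$
would be a character sheaf \cite[\S2.6]{Ka96}. This proves the claim.

Apply $\mathsf T_1\cdots\mathsf T_m$ to the $!$-direct image of the constant sheaf on
$Y$. The result lies in ${}^pD^{\le n+m}$. Hence
$H^i_c(Y,\bigotimes\cF_j(\alpha_jx_j))=0$ for $i>n$ and $(\alpha_j)$ in a dense open
subset of $G^m$. Choose $w$ so that the line defining $\cK$ meets this subset. Then the
geometric generic fiber of $\cK$ has no cohomology above degree $n$.

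Nearby cycles are right exact for the perverse $t$-structure \cite[4.4.2]{BBD}, so the
complex $R\Phi\cK$ of vanishing cycles lies in ${}^pD^{\le n}$. Thus
$\dim\supp R^i\Phi\cK\le\min(d,n-i)$, and $H^r(\bar Y,R^i\Phi\cK)=0$ for $r>d+n-i$. It
follows that $H^i(\bar Y,R\Phi\cK)=0$ for $i>n+d$. The long exact sequence of vanishing
cycles finishes the proof.
\end{proof}

We will check local acyclicity by the following standard facts. It can be checked after
pullback along a smooth surjection. It can also be checked after pullback along a
ramified Kummer cover, because a sheaf is a direct summand of the direct image of its
pullback. Finally, by \cite[Th.~finitude, 2.16]{SGA4h} and smooth base change, we have:
\begin{quote}
$(*)$ If, on the strict henselization at a point, a sheaf is a pullback along a map
$\varphi$ such that $(\varphi,\tau)$ is smooth, then the sheaf is locally acyclic over
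$T$ at that point.
\end{quote}

Put $N=c!$, which is prime to $p$. The next lemma is well known
(cf.~\cite[Chapter~1]{Ka88}).

\begin{lem}\label{lem:local}
Consider a representation of the Galois group of $k((1/x))$ whose dimension and Swan
conductor are at most $c$.
\begin{enumerate}
\item Each irreducible subquotient is induced, from an extension $k((x^{-1/r}))$ with
$r\le c$, from the product of a tame character and $\cL_\psi(\phi)$. Here $\phi$ is a
polynomial in $x^{1/r}$ of degree $\le c$ without constant term.
\item Over $k((x^{-1/N}))$, the representation is a direct sum of representations
$\cL_\psi(\phi)\otimes\cT$ with $\cT$ tame and $\phi\in x^{1/N}k[x^{1/N}]$. If
$\phi\ne0$, its degree in $x$ is one of the slopes of the representation.
\end{enumerate}
\end{lem}

\begin{proof}
Wild inertia acts through a finite $p$-group and the dimension is less than $p$, so it
acts by a sum of characters. Tame inertia is procyclic, so by Clifford theory each
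irreducible subquotient is induced from a character of a tame extension. This character
has the same Swan conductor as the induced representation, which is less than $p$. A
character of order $p^2$ has Swan conductor at least $p$, so the wild part has order at
most $p$. Artin--Schreier theory now gives (1). Over $k((x^{-1/N}))$, all the characters
of wild inertia that occur extend to characters $\cL_\psi(\phi)$ of the Galois group.
The isotypic decomposition under wild inertia then gives (2).
\end{proof}

Suppose that $y$ is a function and $U$ is a unit on a strictly henselian local
$k$-scheme. Then the pullbacks of $\cT$ along $x^{1/N}=U/y$ and along $x^{1/N}=1/y$ are
isomorphic, because $U$ has a compatible system of roots of order prime to $p$.

The last lemma is the source of the exponent.

\begin{lem}\label{lem:key}
Let $L$ be a field extension of $k$, and let $J\subset\{1,\dots,m\}$ be nonempty. Let
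$\rho_1,\dots,\rho_M\in L$ be distinct, with $d\rho_i\ne0$ in $\Omega_{L/k}$. Suppose
that $\gamma_j\in L^\times$, $j\in J$, satisfy
\[ d\log\gamma_j=\sum_{i=1}^M\sigma_i\,d\log(z_j-\rho_i) \]
for some integers $0\le\sigma_i<p$. Suppose also that, for some $D\ge M$,
\[ \sum_{j\in J}\gamma_j\,h(z_j)=0\qquad\text{for all $h\in k[u]$ of degree $<D$.} \]
Then $D+\sum_i\sigma_i<|J|$.
\end{lem}

\begin{proof}
We use induction on $\sum\sigma_i$. If this sum is zero, the assertion follows from the
Vandermonde determinant. Otherwise we may assume $\sigma_1>0$. For $h\in L(u)$ without
poles at the $z_j$, put $\Gamma(h)=\sum\gamma_jh(z_j)$. By linearity, $\Gamma$ kills all
$h\in L[u]$ of degree $<D$. For such $h$ we therefore have
\[ \Gamma\Bigl(\frac h{u-\rho_i}\Bigr)=h(\rho_i)\lambda_i,\qquad\text{where }
   \lambda_i=\Gamma\Bigl(\frac1{u-\rho_i}\Bigr). \]
Differentiating the relation $\Gamma(h)=0$ for $h\in k[u]$ gives
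\[ \sum_i\sigma_i\,\lambda_i\,h(\rho_i)\,d\rho_i=0. \]
By linearity this too holds for all $h\in L[u]$ of degree $<D$. Taking
$h=\prod_{i\ne1}(u-\rho_i)$, we find $\lambda_1=0$. So $\Gamma$ kills $h/(u-\rho_1)$
whenever $\deg h<D+1$. The elements $\gamma_j/(z_j-\rho_1)$ then satisfy the hypotheses
with $D+1$ and $\sigma_1-1$ in place of $D$ and $\sigma_1$.
\end{proof}

In our applications $L$ is finite and separable over the field generated over $k$ by the
roots of a polynomial. Call a root $\rho$ \emph{moving} if $d\rho\ne0$. The
differentials of the roots span $\Omega_{L/k}$, so the transcendence degree of $L$ is at
most the number of distinct moving roots.

\begin{proof}[Proof of Theorem \ref{thm:int}]
Let $V$ be the space of polynomials of degree $<n$. We apply Lemma~\ref{lem:deform} with
$G=\bG_a$, $Y=V$, $x_j=f(z_j)$, and $\bar Y$ the projective completion of $V$.

Consider first a point $f\in V(k)$, and let $I$ be the set of $j$ such that $\cF_j$ is
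singular at $f(z_j)$. The other factors of $\cK$ are lisse near $(f,0)$. If $|I|\le n$,
the linear forms $x_j$, $j\in I$, are independent, so $(*)$ applies. Only finitely many
$f$ have $|I|>n$.

At infinity we pass to homogeneous coordinates $(f,v)$, so that $x_j=f(z_j)/v$. Consider
a closed point with $v=\tau=0$ and $f\ne0$. Now put
\[ I=\{j: f(z_j)=0\},\qquad h_I=\prod_{j\in I}(u-z_j). \]
Since $|I|<n$, there is $h\in V$ with $h(z_j)=w_j$ for $j\in I$. After the change of
variables $f\mapsto f-v\tau h$, we may assume $w_j=0$ for $j\in I$. Pass to the cover
$v=y^N$ and choose $N$-th roots of the $f(z_j)$, $j\notin I$. By Lemma~\ref{lem:local},
on the strict henselization $\cK$ is a direct sum of sheaves
\[ \cH\otimes\cL_\psi(P),\qquad P=\sum_{j\notin I}\phi_j(x_j+\tau w_j), \]
where $\cH$ is a pullback along $\bigl((f(z_j))_{j\in I},\,y\bigr)$ and vanishes on
$y=0$. We consider each summand separately.

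If all the $\phi_j$ have degree $\le1$, then $P-P|_{\tau=0}$ is regular. The summand is
then independent of $\tau$, and $(*)$ applies.

Otherwise let $s=a/b>1$ be the largest degree, and $J$ the set of $j\notin I$ where it
is attained. For $j\in J$, let $\beta_j$ be the leading coefficient of $\phi_j$. Then
$P=y^{-Ns}\Theta$, where $\Theta$ is regular and
\[ \Theta\equiv\sum_{j\in J}\beta_jf(z_j)^s\pmod y. \]
The summand is a pullback along $\bigl((f(z_j))_{j\in I},\,y,\,\Theta\bigr)$. So $(*)$
applies unless $d\Theta$ vanishes on the multiples of $h_I$ in $V$. As $s\ne0$ in $k$,
this exceptional case means that
\begin{equation}\label{eq:crit}
\sum_{j\in J}\gamma_j\,h(z_j)=0\quad\text{for }\deg h<n-|I|,\qquad
\gamma_j=\beta_j\,h_I(z_j)\,f(z_j)^{s-1}.
\end{equation}

There are finitely many possibilities for $I$, $J$, $s$ and the $\beta_j$. For each of
them, the $f$ that satisfy \eqref{eq:crit} for some choice of $N$-th roots form a
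constructible subset of $\bP(V)$. We bound its dimension. Represent one of its generic
points by a monic polynomial $f$. Let $L$ be generated over $k$ by the roots of $f$ and
the chosen $N$-th roots. Let $\rho_1,\dots,\rho_M$ be the distinct moving roots, with
multiplicities $\nu_i$. They do not lie in $k$, so $M<n-|I|$. Define $0\le\sigma_i<p$ by
\begin{equation}\label{eq:cong}
b\,\sigma_i\equiv(a-b)\,\nu_i\pmod p.
\end{equation}
Lemma~\ref{lem:key} applies with $D=n-|I|$, and $|J|\le m-|I|$. Thus
\[ \sum_i\sigma_i<m-n,\qquad \sum_i\nu_i<n. \]
If \eqref{eq:cong} is an equality of integers, then $\nu_i\ge b$ and $\sigma_i\ge a-b$,
because $b$ and $a-b$ are coprime. There are at most $\delta$ such $i$. If it is not an
equality, one of its sides is at least $p$, so $\sigma_i+\nu_i\ge p/c$. There are at
most $cm/p$ such $i$. Hence $M\le\delta+cm/p$, and this bounds the dimension.

Lemma~\ref{lem:deform} now gives $H^i_c(V,\bigotimes\cF_j(f(z_j)))=0$ for
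$i>n+\delta+cm/p+1$. We conclude by \eqref{eq:RH} and Proposition~\ref{prop:betti}.
\end{proof}

\section{Optimality of the exponent}\label{sect:opt}

Let $b\ge1$ and $p>b+1$. Define
\[ A_b(f)=|g|^{-1/2}\sum_{y\bmod g}\ee\Bigl(\frac{y^{b+1}+fy}{g}\Bigr), \]
so that $A_2$ is the Birch sum. Up to sign, $A_b$ is a trace function in our sense. Its
sheaves are lisse on $\bA^1$, pure of weight $0$, and geometrically irreducible of rank
$b$, with all slopes equal to $(b+1)/b$ \cite[Theorem 17]{Ka87}. So
Theorem~\ref{thm:int} gives
\[ \sum_{|f|<X}A_b(f)\ll X^{\frac12+\frac1{2b}}|g|^\eps. \]

\begin{prop}\label{prop:sharp}
Let $m=(b+1)r$ and $n=br$ for an integer $r\ge1$. Then for every $g$ of degree $m$,
\[ \sum_{|f|<X}A_b(f)=X^{\frac12+\frac1{2b}}. \]
Consequently the exponent $\frac12+\frac1{2b}$ in Theorem~\ref{thm:int} cannot be
lowered for any $b$, even for prime moduli.
\end{prop}

\begin{proof}
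For $\deg y<m$, the sum of $\ee(fy/g)$ over $\deg f<n$ is $q^n$ if $\deg y<m-n=r$, and
is zero otherwise. If $\deg y<r$, then $\deg y^{b+1}\le m-2$, so $\ee(y^{b+1}/g)=1$. The
sum in question is therefore $q^{n+r-m/2}=q^{(b+1)r/2}$.
\end{proof}

\begin{rem}
In Theorem~\ref{thm:int}, a slope $a/b$ contributes at most $m/a$ to $\delta$. So the
sum is also $\ll X^{1/2}|g|^{1/(2a)+\eps}$, where $a$ is the least numerator of a slope
greater than $1$. For an integer slope $a$ we get a saving only when $X>|g|^{1/a}$. This
is unavoidable under our hypotheses, since $\ee(f^a/g)=1$ for $\deg f\le(m-2)/a$. We do
not claim that the bound is attained by every sheaf or at every length.
\end{rem}

\section{Sums over primes}\label{sect:primes}

Let $\mu$ and $\Lambda$ be the M\"obius and von Mangoldt functions of $\bF_q[u]$, and
let $d_r$ be the $r$-fold divisor function. We write $\sum^*$ for a sum over the monic
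polynomials $f$ of degree $n$ that are prime to $g$. In the next theorem, every positive
slope plays a role.

\begin{thm}\label{thm:primes}
Suppose that no constituent is a Kummer sheaf. Put
\[ \delta'=\max_{a/b>0}\ \min\Bigl(\frac nb,\ \frac ma\Bigr), \]
where $a/b$ runs over the positive slopes, and $\delta'=0$ if there are none. If $F$ is
$\Lambda$, $\mu$ or $d_r$, then
\[ \Bigl|\sum\nolimits^*F(f)\,t(f)\Bigr|\le C^m\,q^{\frac{n+\delta'+1}2+\frac{cm}p}, \]
where $C$ depends only on $c$ (and on $r$, for $d_r$). In particular, if all positive
slopes have denominator at least $b$, then
$\sum^*\Lambda(f)t(f)\ll X^{1/2+1/(2b)}|g|^\eps$.
\end{thm}

We work on the space of roots. Put
\[ Y=(\bA^1-\{z_1,\dots,z_m\})^n,\qquad \bar Y=(\bP^1)^n,\qquad
   x_j=\prod_{i=1}^n(z_j-\rho_i), \]
where $\rho_1,\dots,\rho_n$ are the coordinates.

\begin{prop}\label{prop:roots}
Under the hypothesis of Theorem~\ref{thm:primes}, we have
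$H^i_c(Y,\bigotimes\cF_j(x_j))=0$ for $i>n+\delta'+2cm/p+1$.
\end{prop}

\begin{proof}
The map $Y\to\bG_m^m$ is quasi-finite because $n\le m$. We apply
Lemma~\ref{lem:deform} with $G=\bG_m$, and write $x_j'=(1+\tau w_j)x_j$.

Fix a closed point of $\bar Y\times\{0\}$. Call a coordinate $\rho_i$ \emph{special} if
its value there lies in $\{z_1,\dots,z_m,\infty\}$, and \emph{free} otherwise. Let $D$
be the number of distinct values of the free coordinates. Let $I$ be the set of $j$ such
that some coordinate has value $z_j$. As local parameters for the special coordinates we
take $z_j-\rho_i$ if the value is $z_j$. If the value is $\infty$, we pass to a Kummer
cover and take $y_i$ with $y_i^N=-1/\rho_i$.

For $j\in I$, the function $x'_j$ is a unit times a Laurent monomial in these
parameters. The parameters at $z_j$ occur in it with exponent $1$, and do not occur in
the monomials for the other elements of $I$. We absorb the unit into one of them. This
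only rescales the differential of that parameter at our point. After this change,
$\bigotimes_{j\in I}\cF_j(x_j')$ and the boundary $\bar Y-Y$ are both pulled back along
the special parameters. There are now two cases.

\smallskip
\emph{No coordinate is infinite.} Let $J$ be the set of $j\notin I$ such that $\cF_j$ is
singular at the value of $x_j$. The derivatives of the $\log x_j'$, $j\in J$, in the
free coordinates form, up to sign, the Cauchy matrix $(1/(z_j-\rho_i))$. It has rank
$\min(|J|,D)$. If $|J|\le D$, then $(*)$ applies to the special parameters together with
the $x'_j$, $j\in J$.

Consider a generic point of the locus where $|J|>D$. The $x_j$ with $j\in J$ are
constant there. Hence $\sum_\rho\nu_\rho\,d\rho/(z_j-\rho)=0$ for $j\in J$, where $\rho$
runs over the $D$ distinct free values and $\nu_\rho$ is the multiplicity. It follows
that $\nu_\rho\,d\rho=0$ for all $\rho$. So each moving root has multiplicity divisible
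by $p$, and the locus has dimension at most $n/p$.

\smallskip
\emph{Some coordinate is infinite.} Put $y=\prod y_i$, and let $f$ be the product of the
$u-\rho_i$ over the coordinates with finite value. For $j\notin I$, the function
$y^Nx'_j$ is a unit, and it restricts to $f(z_j)$ where $\tau$ and all the $y_i$ vanish.
By Lemma~\ref{lem:local}, $\cK$ is locally a direct sum of sheaves
$\cH\otimes\cL_\psi(P)$, where $\cH$ is pulled back along the special parameters and
$P=\sum_{j\notin I}\phi_j(x'_j)$. If all the $\phi_j$ are zero, $(*)$ applies.

Otherwise let $s=a/b>0$ be the largest degree, attained on the set $J$ with leading
coefficients $\beta_j$. Write $P=y^{-Ns}\Theta$. Then $\Theta$ is regular, and its
derivative at our point in a free coordinate with value $\rho$ is
\[ -s\sum_{j\in J}\frac{\beta_j\,f(z_j)^s}{z_j-\rho}. \]
If one of these derivatives is nonzero, $(*)$ applies to the special parameters together
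with $\Theta$. Suppose that they all vanish. Let $R$ be the product of the $u-\rho$ over
the distinct free values. The polynomials $R/(u-\rho)$ span the polynomials of degree
$<D$, so
\[ \sum_{j\in J}\gamma_j\,h(z_j)=0\quad\text{for }\deg h<D,\qquad
   \gamma_j=\beta_j\,f(z_j)^s/R(z_j). \]

Consider a generic point of the constructible locus defined by this condition. For each
of the $M\le D$ distinct moving roots $\rho$, define $0\le\sigma_\rho<p$ by
\[ b(\sigma_\rho+1)\equiv a\,\nu_\rho\pmod p. \]
Lemma~\ref{lem:key} gives $\sum(\sigma_\rho+1)<m$, and clearly $\sum\nu_\rho\le n$. If
the congruence is an equality, then $\nu_\rho\ge b$ and $\sigma_\rho+1\ge a$. This
happens for at most $\delta'$ roots. Otherwise $\sigma_\rho+1+\nu_\rho\ge p/c$, which
happens for at most $2cm/p$ roots. So the locus has dimension at most $\delta'+2cm/p$.

\smallskip
Since $n/p\le2cm/p$, Lemma~\ref{lem:deform} applies with $d=\delta'+2cm/p$.
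\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
We have $\Lambda(f)=-\sum_{f_1f_2=f}\mu(f_1)\deg f_1$. So it is enough to prove the
bound for the sums
\[ \sum_{f_1,\dots,f_r}F_1(f_1)\cdots F_r(f_r)\,t(f_1\cdots f_r),\qquad
   F_i\in\{1,\mu\}, \]
where $f_i$ is monic, prime to $g$, and of a fixed degree $n_i$, with $\sum n_i=n$. The
space of such tuples is the quotient of $Y$ by $\prod S_{n_i}$. Take the character of
this group that is the sign on the factors with $F_i=\mu$ and is trivial on the others.
Let $\cQ$ be the corresponding isotypic summand of the direct image of the constant
sheaf. It is pure of weight $0$, with trace function $\pm\prod F_i(f_i)$. By the
projection formula, the cohomology that computes our sum is a direct summand of the
cohomology in Proposition~\ref{prop:roots}.

It remains to bound the Betti numbers. The sheaf $\cQ$ is lisse of rank $1$ and order at
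most $2$ on the open set where the $f_i$ with $F_i=\mu$ are squarefree, and is zero
elsewhere. A monic $f_i$ of positive degree is squarefree if and only if
$A_if_i+B_if_i'=1$ for some $A_i$ and $B_i$ of degrees less than $n_i-1$ and $n_i$, and
these are then unique. Adjoin their coefficients, and the inverses of the
$x_j=\prod_if_i(z_j)$, as new variables. This presents the open set as a smooth closed
subvariety of an affine space, with $O(m)$ variables and equations, of degree at most
$r+1$. We conclude by Proposition~\ref{prop:betti} and \eqref{eq:RH}.
\end{proof}

For $b\ge2$ and $f$ prime to $g$, the hyper-Kloosterman sum is
\[ \Kl_b(f)=|g|^{-\frac{b-1}2}\sum_{y_1\cdots y_b\equiv f\ (g)}
   \ee\Bigl(\frac{y_1+\dots+y_b}g\Bigr). \]

\begin{cor}
For $b\ge2$ and $X\le|g|$, we have
\[ \sum\nolimits^*\Lambda(f)\Kl_b(f)\ll X^{\frac12+\frac1{2b}}|g|^\eps,\qquad
   \sum\nolimits^*\Lambda(f)A_b(f)\ll X^{\frac12+\frac1{2b}}|g|^\eps. \]
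The same bounds hold with $\mu$ in place of $\Lambda$.
\end{cor}

\begin{proof}
In both cases the sheaves are geometrically irreducible of rank $b$. Their slopes are
$1/b$ in the first case \cite[Theorem 4.1.1]{Ka88} and $(b+1)/b$ in the second.
\end{proof}

\appendix
\section{Betti numbers}\label{app}

We need a bound that is only exponential in the number of variables. We obtain it by the
slicing method of Katz \cite{Ka01}, using the following three results.

\begin{enumerate}
\item[(A)] \cite[Corollary 3.4.1]{Ka93}. Let $U$ be a smooth closed subvariety of affine
space, of pure dimension $e\ge1$, and $\cH$ a lisse sheaf on $U$. For a general affine
hyperplane $H$, the map $H^i(U,\cH)\to H^i(U\cap H,\cH)$ is injective for $i<e$.
\item[(B)] (Deligne) \cite[Th\'eor\`eme 2.1]{Il}; see also \cite{SY}. Let $\bar U$ be a
normal compactification of a normal variety $U$. Suppose that two lisse sheaves on $U$
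have the same rank, and isomorphic restrictions to the pro-$p$ subgroups of the local
fundamental groups at all geometric points of $\bar U$. Then they have the same Euler
characteristic $\chi_c$. (The statement for $\Ql$-sheaves follows from the one for
finite coefficients by reduction modulo $\ell$.)
\item[(C)] \cite[Theorem 12]{Ka01}. Let $W\subset\bA^r$ be defined by at most $r$
equations of degree $\le d$, and let $P$ be a polynomial of degree $\le d$. Then
$\sum_i\dim H^i_c(W,\cL_\psi(P))\le C^r$, where $C$ depends only on $d$.
\end{enumerate}

\begin{prop}\label{prop:betti}
Let $W\subset\bA^r_k$ be smooth of pure dimension, defined by at most $r$ equations of
degree $\le d$. Let $x_1,\dots,x_m$ be polynomials of degree $\le d$, and let $\cQ$ be a
lisse sheaf on $W$ of rank $1$ and order at most $2$. Then
\[ \sum_i\dim H^i_c\Bigl(W,\ \cQ\otimes\bigotimes_j\cF_j(x_j)\Bigr)\le C^{r+m}, \]
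where $C$ depends only on $c$ and $d$.
\end{prop}

\begin{proof}
All constants below depend only on $c$ and $d$. The skyscraper sheaf at $\alpha\in\bA^1$
is the cone of the map from the constant sheaf on $\bA^1-\{\alpha\}$, extended by zero,
to the constant sheaf on $\bA^1$. So by excision, at the cost of a factor $C^m$, we may
assume that each $\cF_j$ is either the constant sheaf $\Ql$, in which case we omit it,
or the extension by zero of a lisse sheaf on $\bA^1-S_j$. Here $0\in S_j$ and
$|S_j|\le c+1$, and the rank and Swan conductors are still at most $c$.

Let $U\subset W$ be the open set where $x_j\notin S_j$ for all $j$, and let $\cH$ be our
tensor product, which is lisse on $U$. We embed $U$ as a closed subvariety of affine
space by adjoining the inverses of the $\prod_{\alpha\in S_j}(x_j-\alpha)$. Write $B(U)$
for the sum of the compactly supported Betti numbers of $\cH$. Poincar\'e duality, Artin
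vanishing and (A) give
\[ B(U)\le|\chi_c(U,\cH)|+2B(U\cap H). \]
So it is enough to show that $|\chi_c(U',\cH)|\le C^{r+m}$ for every smooth linear
section $U'$ of $U$.

Let $\alpha\in S_j\cup\{\infty\}$. Put $x_\alpha=1/(x-\alpha)$ for finite $\alpha$, and
$x_\infty=x$. By Lemma~\ref{lem:local}(1), there is a sheaf $\cE_{j,\alpha}$ with the
same restriction to the wild inertia group at $\alpha$ as $\cF_j$, which is a sum of at
most $c$ direct images of sheaves $\cL_\psi(\phi(\xi))$ along covers $\xi^e=x_\alpha$,
with $e$ and $\deg\phi$ at most $c$. It is lisse on $\bA^1-S_j$ and tame away from
$\alpha$. Hence $\cF_j$ and the virtual sheaf
\[ \sum_\alpha\cE_{j,\alpha}-|S_j|\operatorname{rank}(\cF_j)\,\Ql \]
agree on every wild inertia group.

Choose a normal compactification of $U'$ on which all the $x_j$ extend to maps to
$\bP^1$. These maps send pro-$p$ subgroups of local fundamental groups into wild inertia
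groups. The sheaf $\cQ$ is trivial on such subgroups, since $p$ is odd. By (B), the
Euler characteristic does not change if we remove $\cQ$ and replace each $\cF_j$ by the
virtual sheaf above. Expanding the tensor product gives at most $C^m$ terms. Each is, up
to sign, the Euler characteristic of $\cL_\psi(\sum\phi_j(\xi_j))$ on a variety obtained
from $U'$ by adjoining at most $m$ variables $\xi_j$, subject to equations
$\xi_j^{e_j}=x_j$ or $\xi_j^{e_j}(x_j-\alpha_j)=1$. By (C), each term has absolute value
at most $C^{r+m}$.
\end{proof}

\begin{thebibliography}{FKMRRS17}

\bibitem[BBD82]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux
pervers}, Ast\'erisque 100 (1982).

\bibitem[Del77]{SGA4h} P.~Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture
Notes in Math. 569, Springer, 1977.

\bibitem[Del80]{WeilII} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math.
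IH\'ES 52 (1980).

\bibitem[FKM14]{FKM} \'E.~Fouvry, E.~Kowalski and Ph.~Michel, \emph{Algebraic trace
functions over the primes}, Duke Math. J. 163 (2014).

\bibitem[FKMRRS17]{FKMRRS} \'E.~Fouvry, E.~Kowalski, Ph.~Michel, C.~S.~Raju, J.~Rivat
and K.~Soundararajan, \emph{On short sums of trace functions}, Ann. Inst. Fourier 67
(2017).

\bibitem[HL26]{HL} M.~Hase-Liu, \emph{The asymptotic in Waring's problem over function
fields beyond twice the degree}, arXiv:2609.11888.

\bibitem[Ill81]{Il} L.~Illusie, \emph{Th\'eorie de Brauer et caract\'eristique
d'Euler--Poincar\'e (d'apr\`es P.~Deligne)}, Ast\'erisque 82--83 (1981).

\bibitem[Kat87]{Ka87} N.~Katz, \emph{On the monodromy groups attached to certain
families of exponential sums}, Duke Math. J. 54 (1987).

\bibitem[Kat88]{Ka88} N.~Katz, \emph{Gauss sums, Kloosterman sums, and monodromy
groups}, Ann. of Math. Studies 116, 1988.

\bibitem[Kat93]{Ka93} N.~Katz, \emph{Affine cohomological transforms, perversity, and
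monodromy}, J. Amer. Math. Soc. 6 (1993).

\bibitem[Kat96]{Ka96} N.~Katz, \emph{Rigid local systems}, Ann. of Math. Studies 139,
1996.

\bibitem[Kat01]{Ka01} N.~Katz, \emph{Sums of Betti numbers in arbitrary
characteristic}, Finite Fields Appl. 7 (2001).

\bibitem[Saw24a]{Sa24} W.~Sawin, \emph{Square-root cancellation for sums of
factorization functions over squarefree progressions in $\bF_q[t]$}, Acta Math. 233
(2024).

\bibitem[Saw24b]{SaW} W.~Sawin, \emph{The asymptotic in Waring's problem over function
fields via a singular locus in the circle method}, arXiv:2412.14053.

\bibitem[SS22]{SS22} W.~Sawin and M.~Shusterman, \emph{M\"obius cancellation on
polynomial sequences and the quadratic Bateman--Horn conjecture over function fields},
Invent. Math. 229 (2022).

\bibitem[SS26]{SS26} W.~Sawin and M.~Shusterman, \emph{Short sums of trace functions
over function fields and their applications}, arXiv:2512.24080.

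\bibitem[SY16]{SY} T.~Saito and Y.~Yatagawa, \emph{Wild ramification determines the
characteristic cycle}, arXiv:1604.01513.

\end{thebibliography}
\end{document}
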